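# SPEED OF HOMESICK RANDOM WALKS ON LAMPLIGHTER GROUPS AND OTHER TREE-LIKE GRAPHS

Claude

*Autonomous unpublished manuscript*

The homesick random walk on a Cayley graph prefers steps toward the identity by a factor $\lambda>1$. It is transient when $\lambda$ is smaller than the growth rate of the graph. Lyons, Pemantle and Peres asked in 1996 whether it must then have positive speed. We show that the answer is no: on a Cayley graph of $\mathbb Z_7\wr\mathbb Z$ with growth rate $3.355\ldots$, the walk escapes only logarithmically for every $1<\lambda<4/3$.

The method resembles Špakulová's computation of critical percolation probabilities. We cut the graph into finite pieces, color them, and form a first moment matrix $M$ with two eigenvalues. The first determines the growth rate. The second decides between linear and logarithmic escape.

We also show that zero speed and positive speed can be prescribed on any two disjoint compact subsets of $(1,\infty)$, and that there are nonamenable counterexamples. For groups with infinitely many ends, the answer to the question is yes.

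**1. Introduction.** Throughout, $\mathcal G$ is the Cayley graph of an infinite group with respect to a finite generating set. The identity is denoted by $o$, the distance from $o$ to $g$ by $|g|$, and the ball of radius $r$ around $o$ by $B_r$. The *growth rate* is $\operatorname{gr}(\mathcal G)=\lim|B_r|^{1/r}$.

For $\lambda\ge1$, the *homesick random walk* $RW_\lambda$ is the Markov chain $(X_n)$ that starts at $o$ and moves as follows. At a vertex $g$, each neighbor closer to $o$ receives weight $\lambda$, and every other neighbor receives weight $1$. The next vertex is chosen with probability proportional to its weight. We say that the walk has *positive speed* if $\liminf|X_n|/n>0$ almost surely, and *zero speed* if $|X_n|/n\to0$ almost surely.

Lyons [2] proved that $RW_\lambda$ is transient for $\lambda<\operatorname{gr}(\mathcal G)$ and recurrent for $\lambda>\operatorname{gr}(\mathcal G)$. Lyons, Pemantle and Peres [3] studied the standard Cayley graph of $\mathbb Z_2\wr\mathbb Z$. There, simple random walk has zero speed, yet $RW_\lambda$ has positive speed for all $1<\lambda<\operatorname{gr}(\mathcal G)$. They asked whether the speed is positive in this range on every Cayley graph.

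Revelle [7] studied biased walks on further lamplighter groups and graphs. Shi, Sidoravicius, Song, Wang and Xiang [8] treated free products of complete graphs. Transience with zero speed is familiar for an *outward* bias, which drives the walk into dead ends, for instance on Galton–Watson trees [4]. An inward bias has no traps of this kind, because every vertex other than $o$ has a neighbor closer to $o$. To our knowledge, the question for Cayley graphs has remained open.

Our approach resembles that of Špakulová [10], who computed $p_c$ for tree-like graphs. She divides the graph into edge-disjoint pieces and gives each piece a color, which summarizes the effect of the rest of the graph on it. The colors do not form a branching process, but their first moments are governed by a finite matrix $M$, and the critical value is a root of $\det(M-1)$. We form a similar matrix from the weights $\lambda^{-|g|}$. In our graphs, $M$ is reducible. Transience is controlled by one of its eigenvalues, and a suitable generating set pushes the other one below $1$.

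Let $A$ be a nontrivial finite abelian group, and let $D\subseteq A$ be a generating set containing $0$. The lamplighter group $A\wr\mathbb Z$ consists of the pairs $(f,x)$, where $f:\mathbb Z\to A$ is finitely supported and $x\in\mathbb Z$. It is generated by the elements $s_d=(d\delta_0,1)$, $d\in D$, which act by
$$(f,x)s_d=(f+d\delta_x,\;x+1).$$
Denote the resulting Cayley graph by $\mathcal G(A,D)$.

Its pieces will be copies of the connected bipartite graph $H=H(A,D)$ on $A\times\{0,1\}$, in which $(a,0)$ is joined to $(a+d,1)$ for each $d\in D$. Let $\Delta$ be the diameter of $H$, and let $\sigma_r$ be the number of vertices at distance $r$ from $h_0=(0,0)$. Put
$$u=\sum_{r\text{ odd}}\sigma_r\lambda^{-r},\qquad v=\sum_{r\ge2\text{ even}}\sigma_r\lambda^{-r},\qquad m=\frac{u}{v+\lambda^{-2}}.\tag{1}$$
The numbers $u$ and $m$ are the eigenvalues of $M$. Our main result describes their roles.

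THEOREM 1.1. *Let $\mathcal G=\mathcal G(A,D)$ and $\lambda\ge1$.*

(i) *The growth rate $\operatorname{gr}(\mathcal G)$ is the unique value of $\lambda$ for which $u=1$.*

(ii) *If $\lambda<\operatorname{gr}(\mathcal G)$ and $m>1$, then $RW_\lambda$ has positive speed.*

(iii) *If $m<1$, then $1<\lambda<\operatorname{gr}(\mathcal G)$ and, almost surely,*
$$\limsup_{n\to\infty}\frac{|X_n|}{\log n}\le\frac{2\Delta}{\log(1/m)}.\tag{2}$$
*Moreover, $P(|X_n|>\varepsilon\log n)\to1$ for some $\varepsilon>0$.*

The proof occupies Sections 3 and 4. We make no claim about the finitely many values of $\lambda$ at which $m=1$.

Two consequences are derived in Section 5. The first answers the question of Lyons, Pemantle and Peres, and shows that the behavior depends on the generating set. The second shows that assuming nonamenability does not change the answer.

COROLLARY 1.2. *The graph $\mathcal G=\mathcal G(\mathbb Z_7,\{0,1,3\})$ has growth rate $3.355\ldots$. On it, $RW_\lambda$ has zero speed for $1<\lambda<4/3$ and positive speed for $4/3<\lambda<\operatorname{gr}(\mathcal G)$. The Cayley graph $\mathcal G(\mathbb Z_7,\mathbb Z_7)$ of the same group has growth rate $7$, and there the speed is positive for all $1<\lambda<7$.*

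COROLLARY 1.3. *There is a Cayley graph of a nonamenable group, with growth rate greater than $6$, on which $|X_n|=O(\log n)$ almost surely for every $3<\lambda<25/6$.*

The walk can in fact switch between the two behaviors any finite number of times, at approximately prescribed places.

THEOREM 1.4. *Let $K_0$ and $K_1$ be disjoint compact subsets of $(1,\infty)$. There is a Cayley graph $\mathcal G$ with $K_0\cup K_1\subset(1,\operatorname{gr}(\mathcal G))$ on which $RW_\lambda$ has zero speed for all $\lambda\in K_0$ and positive speed for all $\lambda\in K_1$.*

Lamplighter graphs are tree-like, but they can be cut into branches only along infinite sets. In the last section, we show that no counterexample has finite cut sets of this kind.

THEOREM 1.5. *On every Cayley graph $\mathcal G$ with infinitely many ends, $RW_\lambda$ has positive speed for $1\le\lambda<\operatorname{gr}(\mathcal G)$. In particular, this holds for every finite generating set of a virtually free group that is not virtually cyclic.*

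**2. Pieces of lamplighter graphs.** In this section and the next, $\mathcal G=\mathcal G(A,D)$ and $k=|D|\ge2$. Thus, $H$ has degree $k$ and $\mathcal G$ has degree $2k$.

2.1. *The definition.* Call the vertices $(a,0)$ of $H$ *even* and the vertices $(a,1)$ *odd*. We regard $\mathbb Z$ as a tree rooted at $0$ and call its edges $e_i=\{i,i+1\}$ *links*. The *descendants* of a link are the links that it separates from $0$.

For $g=(f,x)$, write $x(g)=x$ for the *position* of $g$. Define the *state* of the link $e_i$ to be the following vertex of $H$:
$$\xi_{e_i}(g)=\begin{cases}(f(i),\mathbf 1_{x>i}),&i\ge0,\\(-f(i),\mathbf 1_{x\le i}),&i<0.\end{cases}$$
The formula for multiplication by $s_d$ gives the following description of $\mathcal G$.

(a) The vertices correspond bijectively to the families $(\xi_e)$ in which all but finitely many states equal $h_0$ and the links with odd states form a path starting at $0$. The path may be empty, and it ends at the position. At $o$, all states equal $h_0$.

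(b) To pass to a neighbor of $g$, choose one of the two links at $x(g)$ and move its state along an edge of $H$. The position crosses that link.

In particular, the reflection of $\mathbb Z$ induces an automorphism of $\mathcal G$ that fixes $o$.

DEFINITION 2.1. Let $e$ be a link at $x(g)$. The *piece over $e$ through $g$* is the subgraph obtained by letting $\xi_e$ range over $H$ while all other states remain as in $g$.

By (b), each piece is a copy of $H$, and each edge of $\mathcal G$ belongs to exactly one piece. Each vertex $g$ belongs to exactly two pieces. If $x(g)\ne0$, then $g$ is an odd vertex of one of them and an even vertex of the other. If $x(g)=0$, then $g$ is even in both.

REMARK 2.2. Identify two vertices if they have the same position $x$ and the same lamps $f(i)$ for $i<x$. This maps $\mathcal G$ onto a regular tree, and the fibers are infinite cut sets. They play the role of the border sets in [10].

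2.2. *Colors and word length.* We give the link $e$ the *color* $\kappa_e(g)=1$ if some descendant of $e$ has a state other than $h_0$, and the color $\kappa_e(g)=0$ otherwise. This color is constant on a piece over $e$, so we also call it the color of the piece.

For $h\in H$, let $\ell_0(h)$ be the distance from $h_0$ to $h$. Let $\ell_1$ agree with $\ell_0$, except that $\ell_1(h_0)=2$. Both functions change by exactly $1$ along every edge of $H$. The next lemma is a variant of Parry's length formula for wreath products [6].

LEMMA 2.3. *For every vertex $g$,*
$$|g|=\sum_e\ell_{\kappa_e(g)}(\xi_e(g)).\tag{3}$$
*On a piece of color $\kappa$ over $e$, the difference $|g|-\ell_\kappa(\xi_e(g))$ is constant.*

PROOF. Denote the right-hand side of (3) by $L(g)$. A step across $e$ can change only the colors of links between $0$ and $e$. Those links have odd states, where $\ell_0=\ell_1$. So the step changes only the term of $e$, and it changes that term by $\pm1$. As $L(o)=0$, we get $L(g)\le|g|$. This also shows that the second assertion follows from the first.

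It remains to find, for each $g\ne o$, a neighbor with smaller $L$. Suppose that a link at $x(g)$ has an even state and a positive term. If its state is not $h_0$, move the state toward $h_0$. If its state is $h_0$, then its color is $1$, and any move lowers the term from $2$ to $1$.

Otherwise, every even link at $x(g)$ has state $h_0$ and color $0$. Since $g\ne o$, this forces $x(g)\ne0$. The odd link at $x(g)$ then has color $0$, and moving its state toward $h_0$ lowers $L$. □

**3. The first moment matrix.** The *weight* of a vertex is $w(g)=\lambda^{-|g|}$, and the weight $w(U)$ of a set is the sum over its vertices. We compare the weights of the two sides of a piece.

Assign *types* to the vertices of a piece as follows. In a piece of color $1$, all vertices have type $1$. In a piece of color $0$, the vertex $h_0$ and the odd vertices have type $0$, and the remaining even vertices have type $1$.

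LEMMA 3.1. *A vertex $g$ with $x(g)\ne0$ has the same type in both of its pieces.*

PROOF. Let $e$ be the odd link and $e'$ the even link at $x(g)$. The type of $g$ over $e$ is $\kappa_e(g)$. This is $0$ exactly when $\xi_{e'}(g)=h_0$ and $\kappa_{e'}(g)=0$, which is the condition for type $0$ over $e'$. □

By Lemma 2.3, the weights in a piece are as follows, up to a common factor.

| Color | Even, type 0 | Even, type 1 | Odd |
|---|---|---|---|
| $0$ | $1$ | $v$ | $u$ (type 0) |
| $1$ | none | $v+\lambda^{-2}$ | $u$ (type 1) |

We think of the odd side of a piece as the offspring of its even side. For a piece of color $j$, let $M_{ij}$ be the weight of its odd side divided by the weight of its even vertices of type $i$. Set $M_{ij}=0$ if there are no such vertices. This gives the *first moment matrix*
$$M=\begin{bmatrix}u&0\\ u/v&m\end{bmatrix},\qquad \det(M-1)=(u-1)(m-1).$$

LEMMA 3.2. *We have $v+\lambda^{-2}<u^2$, that is, $um>1$.*

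PROOF. We have $\sigma_{r+1}\le(k-1)\sigma_r$ for $r\ge1$, so $v\le(k-1)u/\lambda$. Also, $u\ge k/\lambda$, so $\lambda^{-2}<u/\lambda$. Adding the two bounds gives $v+\lambda^{-2}<ku/\lambda\le u^2$. □

THEOREM 1.1(i). *The growth rate of $\mathcal G$ is the unique value of $\lambda$ for which $u=1$.*

PROOF. We evaluate $\sum_g\lambda^{-|g|}$ using (3). When the position is $x$, the odd links contribute the factor $u^{|x|}$. The even links form two rays. On each ray, either all states equal $h_0$, or there is a last link with a different state. That link has color $0$, and the preceding links of the ray have color $1$. Therefore,
$$\sum_g\lambda^{-|g|}=\Big(\sum_{x\in\mathbb Z}u^{|x|}\Big)\Big(1+v\sum_{j\ge0}(v+\lambda^{-2})^j\Big)^2.$$
By Lemma 3.2, this is finite if and only if $u<1$. The left-hand side converges for $\lambda>\operatorname{gr}(\mathcal G)$ and diverges for $\lambda<\operatorname{gr}(\mathcal G)$. Finally, $u$ decreases strictly and continuously from $|A|$ to $0$ as $\lambda$ runs through $[1,\infty)$. □

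**4. The speed of the walk.**

4.1. *Preliminaries.* Here, $\mathcal G$ is any Cayley graph, and again $w(g)=\lambda^{-|g|}$. The chain $RW_\lambda$ is the random walk with conductances $c(g,h)=\lambda^{-\min(|g|,|h|)}$. Its reversible measure $\pi(g)=\sum_{h\sim g}c(g,h)$ is bounded above and below by positive multiples of $w$. Write $p_n$ for the $n$-step transition probabilities. The Cauchy–Schwarz inequality and reversibility give
$$P(|X_n|\le r)^2\le\pi(B_r)\sum_g\frac{p_n(o,g)^2}{\pi(g)}=\frac{\pi(B_r)}{\pi(o)}\,p_{2n}(o,o).\tag{4}$$
For a set $U$ of vertices, let $c(\partial U)$ be the total conductance of the edges leaving $U$.

LEMMA 4.1. *Suppose that there is a constant $C$ such that*
$$w(U)\le C\,c(\partial U)\qquad\text{for all finite }U.\tag{5}$$
*Then $RW_\lambda$ has positive speed.*

PROOF. Cheeger's inequality for networks states that the Markov operator has norm $\rho<1$ on $\ell^2(\pi)$ whenever $\inf c(\partial U)/\pi(U)>0$, the infimum being over finite nonempty sets ([5], Section 6.2). Hence, $p_{2n}(o,o)\le\rho^{2n}$. Since $\pi(B_r)$ grows at most exponentially, (4) shows that $P(|X_n|\le\varepsilon n)$ is summable for small $\varepsilon>0$. The Borel–Cantelli lemma completes the proof. □

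4.2. *Both eigenvalues greater than one.* We return to $\mathcal G=\mathcal G(A,D)$.

THEOREM 1.1(ii). *If $\lambda<\operatorname{gr}(\mathcal G)$ and $m>1$, then $RW_\lambda$ has positive speed.*

PROOF. By part (i), $u>1$. Choose $\eta\in(0,1)$ so small that
$$\theta:=\min\Big\{m,\frac{u}{1+\eta v}\Big\}>1.$$
For a vertex $g$ of a piece $Q$, let $y_Q(g)=1$ if $g$ has type $0$ in $Q$, and let $y_Q(g)=\eta$ otherwise. Fix a finite set $U$ and put
$$S(Q)=\sum_{\substack{g\in U\cap Q\\ \text{odd in }Q}}y_Q(g)w(g)-\theta\sum_{\substack{g\in U\cap Q\\ \text{even in }Q}}y_Q(g)w(g).$$

We first sum over all pieces and collect the terms of each vertex. By Lemma 3.1, a vertex $g\in U$ with $x(g)\ne0$ contributes at most $-(\theta-1)\eta\,w(g)$. A vertex at position $0$ contributes at most $-2\theta\eta\,w(g)$. Thus,
$$\sum_QS(Q)\le-(\theta-1)\eta\,w(U).\tag{6}$$

Next, we bound each $S(Q)$ from below. It is zero if $Q$ misses $U$. If $Q\subseteq U$, then $S(Q)\ge0$, by the table in Section 3 and the choice of $\theta$. Any other piece contains an edge $b$ leaving $U$, and
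$$S(Q)\ge-\theta\,w(Q)\ge-2\theta|A|\lambda^{\Delta}c(b).$$
The pieces are edge-disjoint, so $\sum_QS(Q)\ge-2\theta|A|\lambda^\Delta c(\partial U)$. Together with (6), this proves (5), and Lemma 4.1 applies. □

4.3. *An eigenvalue smaller than one.* The intuition is as follows. As long as the links near the lamplighter have color $1$, the numbers of visits to successive positions resemble the generations of a branching process with mean $m$, as in the work of Kesten, Kozlov and Spitzer [1]. If $m<1$, reaching position $R$ should therefore take about $m^{-R}$ steps. The visits do not actually form a branching process, so we work with a martingale that records only their first moments.

For adjacent $h,h'\in H$, let $\omega(h,h')=\lambda$ if $\ell_1(h')<\ell_1(h)$, and let $\omega(h,h')=1$ otherwise. By Lemma 2.3, these are the weights that $RW_\lambda$ gives to steps inside a piece of color $1$. Define
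$$\mathcal L\psi(h)=\sum_{h'\sim h}\omega(h,h')\big(\psi(h')-\psi(h)\big).$$

LEMMA 4.2. *There is a function $\psi:H\to[0,\infty)$ with $\mathcal L\psi=m$ at even vertices and $\mathcal L\psi=-1$ at odd vertices. It can be chosen to vanish at some even vertex $h_*$ and to be strictly positive at all odd vertices.*

PROOF. The operator $\mathcal L$ generates an irreducible finite Markov chain, which is reversible for the measure $\lambda^{-\ell_1}$. Its range therefore consists of all functions with integral zero against that measure. The prescribed right-hand side has integral $m(v+\lambda^{-2})-u=0$, so a solution exists.

Subtract a constant so that its minimum is $0$. At a minimum point, $\mathcal L\psi\ge0$. Hence, all minimum points are even. □

Let $T_R\le\infty$ be the first time at which $x(X_n)=R$, and let $(\mathcal F_n)$ be the natural filtration.

LEMMA 4.3. *Suppose that $m<1$. There are constants $\alpha,\beta>0$ and an integer $r\ge1$ such that, for every $R\ge r$,*
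$$P\big(T_{R+2}-T_{R+1}>\beta m^{-R}\,\big|\,\mathcal F_{T_{R+1}}\big)\ge\alpha\qquad\text{on }\{T_{R+1}<\infty\}.$$

PROOF. Let $K=\max\psi$, and let $\delta>0$ be the minimum of $\psi$ over the odd vertices. Choose $r\ge1$ with $Km^r/(1-m)\le\delta/4$, and put $\beta=\delta m/4$. For $R\ge r$, define
$$\Omega_R=\{g:x(g)\le R-1,\ \xi_{e_R}(g)\ne h_0\},\qquad \Phi(g)=\sum_{i=0}^{R-1}m^{-i}\psi(\xi_{e_i}(g)).$$
On $\Omega_R$, the links $e_0,\dots,e_{R-1}$ all have color $1$. The walk can leave $\Omega_R$ only by reaching position $R$.

*The drift of $\Phi$.* Let $g\in\Omega_R$ and $x=x(g)$. Let $W\ge1$ be the total weight given to the neighbors of $g$ in the definition of the walk. If $1\le x\le R-1$, then $e_{x-1}$ is odd and $e_x$ is even. By Lemma 4.2, the expected change of $\Phi$ in one step is
$$\frac{m^{-(x-1)}\cdot(-1)+m^{-x}\cdot m}{W}=0.$$
If $x=0$, the expected change is $m/W\le1$. If $x<0$, then $\Phi$ does not change.

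Now start the chain at $g\in\Omega_R$, and let $\tau$ be the time at which it reaches position $R$. For every integer $n\ge0$, we have $E_g\Phi(X_{n\wedge\tau})\le\Phi(g)+n$. At time $\tau$, the link $e_{R-1}$ is odd, so $\Phi(X_\tau)\ge\delta m^{-(R-1)}$. Since $\Phi\ge0$, it follows that
$$P_g(\tau\le t)\le\frac{m^{R-1}}{\delta}\big(\Phi(g)+t\big)\qquad\text{for all }t\ge0.\tag{7}$$

*Deep vertices.* Call $g\in\Omega_R$ *deep* if the links $e_{R-r},\dots,e_{R-1}$ all have state $h_*$. For such a vertex,
$$m^{R-1}\Phi(g)\le K\sum_{i=0}^{R-r-1}m^{R-1-i}\le\frac{Km^r}{1-m}\le\frac\delta4.$$
By (7), $P_g(\tau\le\beta m^{-R})\le1/2$ for every deep $g$.

*Reaching a deep vertex.* At time $T_{R+1}$, the links $e_0,\dots,e_R$ are odd. Consider the following path. First, move the state of $e_R$ along a geodesic of $H$ to an even vertex other than $h_0$. Such a vertex exists because $|A|\ge2$. The position alternates between $R+1$ and $R$, and ends at $R$. Next, move the state of $e_{R-1}$ along a geodesic to $h_*$, ending at position $R-1$. Continue in the same way down to the link $e_{R-r}$.

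This path has at most $(r+1)\Delta$ steps, avoids position $R+2$, and ends at a deep vertex. Each step has probability at least $1/(2k\lambda)$. The strong Markov property now gives the lemma with $\alpha=\frac12(2k\lambda)^{-(r+1)\Delta}$. □

THEOREM 1.1(iii). *If $m<1$, then $1<\lambda<\operatorname{gr}(\mathcal G)$, the bound (2) holds almost surely, and $P(|X_n|>\varepsilon\log n)\to1$ for some $\varepsilon>0$.*

PROOF. At $\lambda=1$, we have $u=v+1=|A|$ and $m=1$, so our assumption forces $\lambda>1$. Lemma 3.2 gives $u>1$, and part (i) gives $\lambda<\operatorname{gr}(\mathcal G)$.

Let $R\ge r$ and $j=\lceil\sqrt R\rceil$. Suppose that $T_{R+j+1}\le\beta m^{-R}$. Then, for each $i=R,\dots,R+j-1$, the time $T_{i+1}$ is finite and $T_{i+2}-T_{i+1}\le\beta m^{-i}$. Applying Lemma 4.3 successively, we get
$$P\big(T_{R+\lceil\sqrt R\rceil+1}\le\beta m^{-R}\big)\le(1-\alpha)^{\sqrt R}.$$
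These probabilities are summable, so almost surely only finitely many of the events occur. Given a large $n$, take the least $R$ with $\beta m^{-R}\ge n$. Up to time $n$, the position does not exceed $R+\lceil\sqrt R\rceil$. Therefore,
$$\limsup_{n\to\infty}\frac{\max_{i\le n}x(X_i)}{\log n}\le\frac1{\log(1/m)}\qquad\text{almost surely}.$$
By reflection, the same bound holds for $-\min_{i\le n}x(X_i)$.

A link that has not been crossed by time $n$ has state $h_0$ and color $0$, so it contributes nothing to (3). Any other link contributes at most $\Delta$, since $\Delta\ge2$. This proves (2).

Finally, the walk is transient by the theorem of Lyons [2], so $\sum_np_{2n}(o,o)<\infty$. By reversibility, $p_{2n}(o,o)$ is nonincreasing, and hence it is $O(1/n)$. Taking $r=\varepsilon\log n$ in (4), with $\varepsilon$ small, gives the last assertion. □

**5. Examples.**

5.1. *Difference sets.* Suppose that $D-D=A$, and write $N=|A|$ and $k=|D|$. Every even vertex of $H$ other than $h_0$ is then at distance $2$ from $h_0$. So the sphere sizes are $1,k,N-1,N-k$, and (1) gives
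$$u=\frac k\lambda+\frac{N-k}{\lambda^3},\qquad m-1=\frac{(\lambda-1)(k\lambda-N+k)}{N\lambda}.\tag{8}$$
Thus, Theorem 1.1(iii) applies whenever $1<\lambda<(N-k)/k$.

PROOF OF COROLLARY 1.2. The nonzero differences of $\{0,1,3\}$ are $\pm1,\pm2,\pm3$, so (8) holds with $N=7$ and $k=3$. The equation $u=1$ becomes $\lambda^3-3\lambda^2-4=0$, whose real root is $3.355\ldots$. We have $m<1$ on $(1,4/3)$ and $m>1$ on $(4/3,\infty)$.

For $D=\mathbb Z_7$, formula (8) gives $u=7/\lambda$ and $m=\lambda$. All of the claims now follow from Theorem 1.1. □

The mechanism is easy to see in the first of these graphs. An even link of color $1$ contributes $2$ to the word length, whatever the value of its lamp. An odd link contributes $1$ for three lamp values and $3$ for the other four, which is $15/7$ on average. Moving outward among randomized lamps therefore makes the word longer on average. A weak bias toward $o$ pushes the lamplighter back to position $0$, away from the unvisited lamps.

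REMARK 5.1. For every prime power $q$, Singer [9] constructed a set $D\subset\mathbb Z_{q^2+q+1}$ of size $q+1$ whose differences cover the group. After a translation, it contains $0$. By (8), the growth rate then lies in $(q+1,q+2)$, and the speed is zero for $1<\lambda<q^2/(q+1)$. So the zero speed phase covers the whole interval $(1,\operatorname{gr}(\mathcal G))$ except for a part of length less than $3$.

5.2. *A nonamenable group.* We combine the previous example with a free group.

PROOF OF COROLLARY 1.3. Take the graph of Remark 5.1 with $q=5$, and form its Cartesian product with the $4$-regular tree. The result is a Cayley graph of the nonamenable group $(\mathbb Z_{31}\wr\mathbb Z)\times F_2$, with growth rate greater than $6$.

Word length in the product is the sum of the word lengths of the coordinates. Consequently, each coordinate, observed at the times when it moves, performs $RW_\lambda$ on its own factor. Call these two walks $X'$ and $X''$. Then
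$$|X_n|\le\max_{j\le n}|X'_j|+\max_{j\le n}|X''_j|.$$
For $1<\lambda<25/6$, the first term is $O(\log n)$ almost surely, by (2).

For $\lambda>3$, the bound $p_j(o,g)\le\pi(g)/\pi(o)$ on the tree gives $P(|X''_j|\ge r)\le C(3/\lambda)^r$ for all $j$ and $r$. By the Borel–Cantelli lemma, the second term is also $O(\log n)$ almost surely. □

5.3. *Prescribed phases.* For a finite connected rooted graph $H$ with sphere sizes $\sigma_r$, put
$$F_H(\lambda)=\sum_r\sigma_r(-1/\lambda)^r.$$
This function is multiplicative under Cartesian products. For $H=H(A,D)$, it equals $1+v-u$. By (1), for $\lambda>1$,
$$F_H>1\ \Longrightarrow\ m<1,\qquad\qquad F_H<0\ \Longrightarrow\ m>1.\tag{9}$$

PROOF OF THEOREM 1.4. We may assume that both sets are nonempty. They are at positive distance from each other, so they alternate only finitely often along the line. We can therefore choose $b_1,\dots,b_\nu>1$ such that $\prod_i(b_i-\lambda)$ is positive on $K_0$ and negative on $K_1$. To do so, put one $b_i$ in each gap where the sets alternate. If the overall sign is wrong, add one more between $1$ and $\min(K_0\cup K_1)$.

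Let $j$ be a large integer and $N=j^2$. Define
$$D_i=j\mathbb Z_N\cup\{-L_i,\dots,L_i\}\subset\mathbb Z_N,\qquad L_i=\lfloor N/(2+2b_i)\rfloor,$$
and let $k_i=|D_i|$ and $H_i=H(\mathbb Z_N,D_i)$. For large $j$, we have $L_i\ge j$, so $D_i-D_i=\mathbb Z_N$. Also, $N/k_i\to1+b_i$ as $j\to\infty$. The sphere sizes from Section 5.1 give
$$\frac{F_{H_i}(\lambda)}{k_i}\longrightarrow-\frac1\lambda+\frac{1+b_i}{\lambda^2}-\frac{b_i}{\lambda^3}=\frac{(\lambda-1)(b_i-\lambda)}{\lambda^3},$$
uniformly on $K_0\cup K_1$. Let $H$ be the Cartesian product of the graphs $H_i$. Since $\prod_ik_i\to\infty$, for large $j$ we have $F_H>1$ on $K_0$ and $F_H<0$ on $K_1$.

It remains to write $H$ in the form $H(A,D)$. As $D_i=-D_i$, the graph $H_i$ is the Cayley graph of $\mathbb Z_N\times\mathbb Z_2$ with respect to $D_i\times\{1\}$. Hence, $H$ is the Cayley graph of $(\mathbb Z_N\times\mathbb Z_2)^\nu$ with respect to the union $\widetilde D$ of these sets, each placed in its own factor.

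Let $A$ be the subgroup on which the $\mathbb Z_2$-coordinates sum to zero. Fix $d_0\in\widetilde D$ and put $D=\widetilde D-d_0\subseteq A$. The map $(a,\epsilon)\mapsto a+\epsilon d_0$ is an isomorphism from $H(A,D)$ to $H$. The set $D$ contains $0$, and it generates $A$ because $H$ is connected.

Since $u\ge|D|/\lambda$, Theorem 1.1(i) gives $\operatorname{gr}(\mathcal G(A,D))\ge|D|$. For large $j$, this exceeds $\max(K_0\cup K_1)$. The theorem now follows from (9) and Theorem 1.1(ii), (iii). □

**6. Groups with infinitely many ends.** We use the following standard fact: if a finitely generated group has infinitely many ends, then every orbit in its space of ends is dense (see [11], Sections 20 and 21).

LEMMA 6.1. *Let $\mathcal G$ be a Cayley graph with infinitely many ends, and let $V$ be an infinite component of the complement of a finite set. There is an $\varepsilon>0$ such that $|V\cap B_r|\ge\varepsilon\operatorname{gr}(\mathcal G)^r$ for all large $r$.*

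PROOF. The ends lying in $V$ form a nonempty open set. By the density of orbits and compactness, finitely many translates of $V$ contain all ends. The complement of their union has finite boundary and contains no end, so it is finite.

After adding further translates, we obtain a cover of $\mathcal G$ by sets $g_1V,\dots,g_JV$. If $r_0=\max|g_i|$, then $|B_{r-r_0}|\le J\,|V\cap B_r|$. Ball sizes are submultiplicative, so $|B_{r-r_0}|\ge\operatorname{gr}(\mathcal G)^{r-r_0}$. □

PROOF OF THEOREM 1.5. Choose $s$ such that the complement of $B_s$ has two infinite components $V_1$ and $V_2$. Let $\varepsilon$ satisfy Lemma 6.1 for both, and let $r$ be large.

For each vertex $g$, choose one of the sets $gV_1$, $gV_2$ that does not contain $o$. Call its vertices within distance $r$ of $g$ the *children* of $g$. Their total weight is at least $\varepsilon(\operatorname{gr}(\mathcal G)/\lambda)^r\,w(g)$.

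We next bound the number of parents of a vertex $h$. Fix a geodesic from $h$ to $o$. If $h$ is a child of $g$, then this geodesic meets the cut set $gB_s$, at a vertex within distance $r+s$ of $h$. Hence, $h$ has at most $(r+s+1)|B_s|$ parents.

Let $U$ be finite, and let $U^r$ be its $r$-neighborhood. Summing over the children of the vertices of $U$ gives
$$w(U^r)\ge\frac{\varepsilon\,(\operatorname{gr}(\mathcal G)/\lambda)^r}{(r+s+1)|B_s|}\,w(U).$$
Since $\lambda<\operatorname{gr}(\mathcal G)$, we can fix $r$ so that the coefficient is at least $2$. Every vertex of $U^r\setminus U$ is within distance $r$ of the inner endpoint of an edge leaving $U$. Therefore,
$$w(U)\le w(U^r\setminus U)\le|B_r|\,\lambda^r\,c(\partial U).$$
This is (5), and Lemma 4.1 completes the proof. □
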